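# An elementary proof of the Avilés–Poveda–Todorcevic theorem on Rosenthal compacta of finite degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés, Poveda and Todorcevic proved that a separable Rosenthal compactum which is premetric of degree at most $n$, but not of degree at most $n-1$, contains the $n$-split interval or the Alexandroff $n$-plicate of the Cantor set. We give a short, self-contained proof. It consists of a countable pigeonhole argument and one Cantor scheme in a Polish space of labelled fibres. It uses no transfinite recursion and quotes no partition theorem and no theorem about Rosenthal compacta.

## 1. Introduction

A *Rosenthal compactum* is a space homeomorphic to a pointwise compact set of Baire class one functions on a Polish space. Here *Baire class one* means a pointwise limit of a sequence of continuous real functions. A compact space is *premetric of degree at most $n$* if it has a continuous map onto a compact metric space whose fibres have at most $n$ points.

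Fix $n\ge2$ and write $[n]=\{0,\dots,n-1\}$. Let $C$ be either $I=[0,1]$ or the lexicographically ordered Cantor set $2^{\mathbb N}$. We write $]u,v[$ for open intervals of $C$, allowing $u=-\infty$ and $v=+\infty$. The following two Hausdorff spaces have underlying set $C\times[n]$.

* In $S_n(C)$, the points $(c,k)$ with $k\ge2$ are isolated. The points $(c,0)$ and $(c,1)$ have the respective basic neighbourhoods
$$\{(c,0)\}\cup\big(\,]u,c[\,\times[n]\big),\qquad \{(c,1)\}\cup\big(\,]c,v[\,\times[n]\big)\qquad(u<c<v).$$
* In $D_n(C)$, the points $(c,k)$ with $k\ge1$ are isolated. The point $(c,0)$ has the basic neighbourhoods
$$\{(c,0)\}\cup\big((\,]u,v[\,\setminus\{c\})\times[n]\big)\qquad(u<c<v).$$

The space $S_n(I)$ is the *$n$-split interval*, and $D_n(2^{\mathbb N})$ is the *Alexandroff $n$-plicate* of the Cantor set.

**Theorem** (Avilés–Poveda–Todorcevic [2]). *Let $n\ge2$, and let $K$ be a separable Rosenthal compactum that is premetric of degree at most $n$. Then one of the following holds:*

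1. *$K$ is premetric of degree at most $n-1$;*
2. *$K$ contains a homeomorphic copy of $S_n(I)$;*
3. *$K$ contains a homeomorphic copy of $D_n(2^{\mathbb N})$.*

### Previous work

The case $n=2$ is due to Todorcevic [8]. The proof in [2] adapts his argument, and it is the only proof for general $n$ that I know of. It has four stages.

* A recursion of length $\omega_1$ selects fibres and coordinates that separate their points.
* A tree of finite approximations is extracted, and a second recursion attaches functions from a countable dense set to its nodes.
* A Ramsey-type theorem from [8] makes these functions converge pointwise along a perfect set of branches.
* Galvin's partition theorem is applied repeatedly. The resulting subspace is then identified using the Fréchet–Urysohn property established by Bourgain, Fremlin and Talagrand [4].

Related basis theorems also rest on Ramsey theory for trees. These include the classification of Argyros, Dodos and Kanellopoulos [1], and the theorem of Avilés and Todorcevic [3] on a different invariant, the open degree.

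### What is new

The contribution is a proof of the full theorem, including the case $n=2$, that needs none of these tools. Beyond elementary topology, it quotes only Alexandrov's theorem that *a $G_\delta$ subset of a Polish space is Polish* [7, Theorem 3.11].

Two observations make this possible.

* The $n$-point fibres, each equipped with a function labelling its points, form a Polish space (Lemma 2). We take limits in that space, so we never have to make a sequence converge in $K$.
* The failure of alternative 1 makes a natural $\sigma$-ideal on that space proper. Countable additivity then gives the required homogeneity (Lemma 4).

Several ingredients are borrowed. Making the functions in a countable dense set continuous is a standard step, also used in [2]. Parametrising continuous functions on $K$ by a Polish space is in the spirit of Godefroy [6]. Cantor schemes of sets outside a $\sigma$-ideal are classical; see for example [5]. Stabilising a colour is the usual first step in proofs of Galvin's theorem [7, Theorem 19.7]. The final distinction between a left and a right index, and the passage from $2^{\mathbb N}$ to $I$, follow [2]. Everything we use from these sources, apart from Alexandrov's theorem, is proved below.

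## 2. Recognising the two spaces

**Lemma 1.** *Let $\varepsilon\in\{0,1\}$. Suppose that $C\times[n]$ carries a compact Hausdorff topology in which the sets*
$$L_c=\big(\,]-\infty,c[\,\times[n]\big)\cup\{(c,0)\},\qquad R_c=\big(\,]c,+\infty[\,\times[n]\big)\cup\{(c,\varepsilon)\}$$
*are closed for all $c\in C$. Then this space is $D_n(C)$ if $\varepsilon=0$, and $S_n(C)$ if $\varepsilon=1$.*

*Proof.* Put $L_{-\infty}=R_{+\infty}=\emptyset$. In the model space $D_n(C)$ or $S_n(C)$, the complement of each basic neighbourhood is the union of a finite set and one of the following sets:

* $L_c\cup R_c$, for the singleton $\{(c,k)\}$ with $k>\varepsilon$;
* $L_u\cup R_v$, for a neighbourhood of $(c,0)$ in $D_n(C)$;
* $L_u\cup R_c$ or $L_c\cup R_v$, for a neighbourhood of $(c,0)$ or $(c,1)$, respectively, in $S_n(C)$.

So the identity map from the given compact space to the Hausdorff model space is continuous. It is therefore a homeomorphism. ∎

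## 3. Proof of the theorem

Let $K\subseteq\mathbb R^X$ be a compact set of Baire class one functions on a Polish space $X$, and let $Q\subseteq K$ be countable and dense. Let $\pi$ be a continuous map of $K$ onto a compact metric space $(M,d)$ whose fibres have at most $n$ points. Assume that $K$ is not premetric of degree at most $n-1$.

### Step 1. The space of labelled fibres

**Lemma 2.** *There are a Polish space $Z$, a continuous map $a\mapsto y_a$ from $Z$ to $M$, and continuous functions $\varphi_a:K\to\mathbb R$ for $a\in Z$, such that the following hold, where $K_a=\pi^{-1}(y_a)$.*

(a) *$\varphi_a$ maps $K_a$ bijectively onto $[n]$.*

(b) *Every $n$-point fibre of $\pi$ equals $K_a$ for some $a\in Z$.*

(c) *If $U\subseteq K$ is open and $J\subseteq\mathbb R$ is closed, then $\{a\in Z:\varphi_a(U)\subseteq J\}$ is closed.*

*Proof.* We may assume that every $q\in Q$ is continuous on $X$. Indeed, write $q=\lim_m g_{q,m}$ with each $g_{q,m}$ continuous. The graph of $x\mapsto(q(x))_{q\in Q}$ is
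$$\bigcap_{q\in Q}\ \bigcap_{l\ge1}\ \bigcup_{m\ge l}\ \big\{(x,r)\in X\times\mathbb R^Q:\ |g_{q,m}(x)-r_q|<1/l\big\}.$$
It is a $G_\delta$ set, hence Polish. Identifying $X$ with this graph makes each $q$ continuous and does not change the topology of $K$.

Put $N=\binom n2$. Let $V$ be the finite-dimensional space of real polynomials in $N$ variables of degree less than $n$, and let $T=X^N\times V$. For $t=(x_1,\dots,x_N,p)\in T$ define
$$\psi_t(f)=p\big(f(x_1),\dots,f(x_N)\big)\qquad(f\in K).$$
Each $\psi_t$ is continuous on $K$. For each $q\in Q$, the map $t\mapsto\psi_t(q)$ is continuous on $T$. Let
$$Z=\big\{(y,t)\in M\times T:\ [n]\subseteq\psi_t(\pi^{-1}(y))\big\},$$
and for $a=(y,t)\in Z$ put $y_a=y$ and $\varphi_a=\psi_t$.

We have $k\in\psi_t(\pi^{-1}(y))$ exactly when the continuous function $f\mapsto d(\pi(f),y)+|\psi_t(f)-k|$ has a zero on $K$. By compactness and density, this happens exactly when its infimum over $Q$ is $0$. Thus
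$$Z=\bigcap_{k\in[n]}\ \bigcap_{l\ge1}\ \bigcup_{q\in Q}\ \big\{(y,t):\ d(\pi(q),y)+|\psi_t(q)-k|<1/l\big\}.$$
So $Z$ is $G_\delta$ in $M\times T$, and hence Polish.

Property (a) holds because fibres have at most $n$ points.

For (b), let $\pi^{-1}(y)=\{f_0,\dots,f_{n-1}\}$ have $n$ points. Choose $x_1,\dots,x_N\in X$, one for each pair of these functions, so that the vectors $v_k=(f_k(x_1),\dots,f_k(x_N))$ are distinct. Take a linear functional that is injective on these vectors. Composing it with a Lagrange interpolation polynomial gives $p\in V$ with $p(v_k)=k$ for all $k$. Then $(y,(x_1,\dots,x_N,p))\in Z$.

For (c), note that $Q\cap U$ is dense in $U$. So $\varphi_a(U)\subseteq J$ if and only if $\varphi_a(q)\in J$ for every $q\in Q\cap U$. Each of these conditions is closed in $a$. ∎

### Step 2. Small and large sets

Call $A\subseteq Z$ *small* if there is a countable family $\mathcal F$ of continuous real functions on $K$ such that, for every $a\in A$, some member of $\mathcal F$ is nonconstant on $K_a$. Otherwise call $A$ *large*. The empty set is small, and so are subsets and countable unions of small sets.

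**Lemma 3.** *$Z$ is large.*

*Proof.* Suppose that $\mathcal F$ witnesses that $Z$ is small. The continuous map
$$K\to M\times\mathbb R^{\mathcal F},\qquad f\mapsto\big(\pi(f),(\theta(f))_{\theta\in\mathcal F}\big),$$
has compact metrizable image. Each of its fibres lies in a fibre of $\pi$. By Lemma 2(b), the map is nonconstant on every $n$-point fibre of $\pi$. So its fibres have at most $n-1$ points, contrary to our assumption. ∎

Fix a complete compatible metric on $Z$. Call a large closed subset of $Z$ a *cell*. For each $\delta>0$, an $F_\sigma$ subset of $Z$ is a countable union of closed sets of diameter at most $\delta$. Therefore
$$\text{every large }F_\sigma\text{ set contains cells of arbitrarily small diameter.}\tag{1}$$

### Step 3. The pigeonhole lemma

For $i\in[n]$ let
$$J_i=\big\{r\in\mathbb R:\ |r-k|\ge\tfrac13\text{ for all }k\in[n]\setminus\{i\}\big\}.$$
These sets are closed, and $J_i\cap[n]=\{i\}$. Their interiors cover $\mathbb R$, since $r\in\operatorname{int}J_i$ whenever $i$ is an element of $[n]$ nearest to $r$.

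For $A,B\subseteq Z$, write
$$A\xrightarrow{\,i\,}B\quad\text{if}\quad\varphi_a(K_b)\subseteq J_i\ \text{ for all }a\in A\text{ and }b\in B.$$
This relation is preserved when $A$ and $B$ are replaced by subsets.

**Lemma 4.** *For any cells $A$ and $B$, there are cells $A'\subseteq A$ and $B'\subseteq B$ and an index $i\in[n]$ such that $A'\xrightarrow{\,i\,}B'$.*

*Proof.* Let $W$ range over a countable base of $M$, and put
$$A_{W,i}=\{a\in A:\varphi_a(\pi^{-1}(W))\subseteq J_i\},\qquad B_W=\{b\in B:y_b\in W\}.$$
Then $A_{W,i}\xrightarrow{\,i\,}B_W$. The set $A_{W,i}$ is closed by Lemma 2(c), and $B_W$ is $F_\sigma$. By (1), it suffices to find $W$ and $i$ for which both sets are large. Since $A$ is large and there are only countably many pairs $(W,i)$, this follows from the next claim.

*Claim. Every $a\in A$ belongs to some $A_{W,i}$ for which $B_W$ is large.*

Fix $a\in A$. The set of $b\in B$ such that $\varphi_a$ is nonconstant on $K_b$ is small, by definition. The union of all the small sets $B_W$ is also small. Choose $b\in B$ outside these two sets.

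Then $\varphi_a$ is constant on $K_b$, so $\varphi_a(K_b)\subseteq\operatorname{int}J_i$ for some $i$. The compact set
$$\pi\big(\{f\in K:\varphi_a(f)\notin\operatorname{int}J_i\}\big)$$
does not contain $y_b$, so it is disjoint from some basic open set $W$ containing $y_b$. Hence $a\in A_{W,i}$. Since $b\in B_W$, the choice of $b$ shows that $B_W$ is large. ∎

### Step 4. The Cantor scheme

Say that a cell $A$ *admits* the pair $(i,j)\in[n]^2$ if it contains cells $A_0$ and $A_1$ with
$$A_1\xrightarrow{\,i\,}A_0\qquad\text{and}\qquad A_0\xrightarrow{\,j\,}A_1.$$
Every cell $A$ admits some pair: apply Lemma 4 to $(A,A)$ to get $(A',B')$, and then apply it to $(B',A')$.

Cells exist by Lemma 3. Choose a cell $A_\emptyset$ that admits as few pairs as possible, and fix a pair $(i,j)$ that it admits. Any pair admitted by a cell inside $A_\emptyset$ is also admitted by $A_\emptyset$. By minimality, every cell inside $A_\emptyset$ admits exactly the same pairs as $A_\emptyset$, and in particular admits $(i,j)$.

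Using this and (1), choose recursively, for each finite binary sequence $s$, cells $A_{s0},A_{s1}\subseteq A_s$ of diameter at most $2^{-|s|}$ such that
$$A_{s1}\xrightarrow{\,i\,}A_{s0}\qquad\text{and}\qquad A_{s0}\xrightarrow{\,j\,}A_{s1}.$$
For $c\in2^{\mathbb N}$, completeness gives a unique point $z(c)\in\bigcap_mA_{c\restriction m}$. The map $z:2^{\mathbb N}\to Z$ is continuous. Looking at the first digit where $b$ and $c$ differ, we get
$$\varphi_{z(c)}(K_{z(b)})\subseteq\begin{cases}J_i&\text{if }b<c,\\ J_j&\text{if }b>c.\end{cases}\tag{2}$$

On the other hand, $\varphi_{z(c)}(K_{z(c)})=[n]$ is contained in neither $J_i$ nor $J_j$, because $n\ge2$. So the fibres $K_{z(c)}$ are distinct, and hence pairwise disjoint.

### Step 5. Identifying the subspace

Put $h(c)=y_{z(c)}$. This is a continuous map from $2^{\mathbb N}$ to $M$, so
$$Y=\pi^{-1}\big(h(2^{\mathbb N})\big)=\bigcup_{c\in2^{\mathbb N}}K_{z(c)}$$
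is compact. Choose a permutation $\sigma$ of $[n]$ with $\sigma(i)=0$ and $\varepsilon:=\sigma(j)\in\{0,1\}$. By Lemma 2(a), we can identify the set $Y$ with $2^{\mathbb N}\times[n]$ by sending $f\in K_{z(c)}$ to $\big(c,\sigma(\varphi_{z(c)}(f))\big)$.

By (2), and because $J_i\cap[n]=\{i\}$ and $J_j\cap[n]=\{j\}$, the sets of Lemma 1 are
$$L_c=\pi^{-1}\big(h(\{b:b\le c\})\big)\cap\varphi_{z(c)}^{-1}(J_i),\qquad R_c=\pi^{-1}\big(h(\{b:b\ge c\})\big)\cap\varphi_{z(c)}^{-1}(J_j).$$
Both are closed. By Lemma 1, $Y$ is $D_n(2^{\mathbb N})$ if $i=j$, and $S_n(2^{\mathbb N})$ if $i\ne j$. In the first case alternative 3 holds.

In the second case it remains to embed $S_n(I)$ in $Y=S_n(2^{\mathbb N})$. For $x\in I$, let $x^-\le x^+$ be its least and greatest binary expansions. Define an injection $e:I\times[n]\to Y$ by
$$e(x,1)=(x^+,1),\qquad e(x,k)=(x^-,k)\quad(k\ne1).$$
The points omitted by $e$ are $(x^-,1)$ and $(x^+,k)$ with $k\ne1$, for those $x$ with $x^-<x^+$. All of them are isolated in $Y$, because $]x^-,x^+[$ is empty. So the range of $e$ is compact.

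Give $I\times[n]$ the compact Hausdorff topology that makes $e$ an embedding. For $x\in I$, the sets of Lemma 1 with $\varepsilon=1$ are
$$L_x=e^{-1}(L_{x^-}),\qquad R_x=e^{-1}(R_{x^+}),$$
and they are closed. By Lemma 1 this space is $S_n(I)$, so alternative 2 holds. This proves the theorem. ∎

**Remark.** The map $\pi$ was never modified. So when alternative 1 fails, *every* continuous, at most $n$-to-one map $\pi$ of $K$ onto a compact metric space has a Cantor set $P$ in its range whose full preimage is $S_n(2^{\mathbb N})$ or $D_n(2^{\mathbb N})$. Under this identification, $\pi$ is the projection to the first coordinate.
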